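\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate]{leftmargin=2.4em,label=\textup{(\roman*)}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\grade}{grade}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\pdim}{pdim}
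\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\mc}{\mathcal}
\newcommand{\fr}{\mathfrak}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\He}{\mathsf{H}}
\newcommand{\ot}{\otimes}

\begin{document}
\title{Smoothness and versality for Cohen-Macaulay approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cohen-Macaulay approximation induces maps of deformation functors on henselian local rings. We show that these maps are smooth whenever they are formally smooth, which removes the versality hypothesis from theorems of Ile. In several cases we give necessary and sufficient conditions for smoothness. We also prove that a versal deformation exists if and only if the tangent space is finite dimensional.
\end{abstract}
\maketitle

\section{Introduction}
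The subject of this article is the smoothness of the maps of deformation functors which come from Cohen-Macaulay approximation.

Let $A$ be a Cohen-Macaulay local algebraic $k$-algebra with canonical module $\omega$, and let $N\neq0$ be a finite $A$-module. The theory of M.~Auslander and R.-O.~Buchweitz \cite{AB} attaches to $N$ two minimal short exact sequences
\begin{equation}\label{eq.AB}
0\to L\longrightarrow M\longrightarrow N\to0
\qquad\text{and}\qquad
0\to N\longrightarrow L'\longrightarrow M'\to0,
\end{equation}
where $M,M'$ are maximal Cohen-Macaulay (MCM) and $L,L'$ have finite injective dimension. R.~Ile extended them to flat families in \cite{I12}, and in \cite{I19} he obtained maps
\[
\sigma_X\colon\Def_N\longrightarrow\Def_X\qquad\text{for }X=L',M,L,M'.
\]
We write $\Def_Y$ both for the deformation functor of the pair $(A,Y)$ and for that of $Y$ over a fixed deformation of $A$. Theorems A--C below hold in both versions. The functors are defined on henselian local rings. A map is \emph{smooth} if it has the lifting property for all surjections of such rings, and \emph{formally smooth} if it has this property for Artin rings. Put
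\begin{align*}
O_{L'}&=\Ext^1_A(N,M'), & O_M&=\Ext^1_A(L,N),\\
O_L&=\Ext^2_A(N,M), & O_{M'}&=\Ext^2_A(L',N).
\end{align*}
Ile's main theorems \cite[5.5, 5.7--5.9]{I19} say that $\sigma_X$ is formally smooth if $O_X=0$, and smooth if moreover $\Def_N$ has a versal element. The last hypothesis forces the tangent space to be finite dimensional. It holds for isolated singularities by work of R.~Elkik \cite{Elk}, H.~von Essen \cite{Ess} and Ile \cite{IV}. Our first result removes it.

\begin{thmA}
Each map $\sigma_X$ is smooth if and only if it is formally smooth. In particular, $O_X=0$ implies that $\sigma_X$ is smooth.
\end{thmA}

One then wants to know exactly when $\sigma_X$ is smooth. For torsion modules we prove the converse of Ile's criterion for $\sigma_{L'}$. For $\sigma_L$ and $\sigma_M$ the answers include smooth maps with $O_X\neq0$.

\begin{thmB}\leavevmode
\begin{enumerate}
\item Suppose $\grade N\geq1$. Then $\sigma_{L'}$ is smooth if and only if $\Ext^1_A(N,M')=0$, if and only if $\grade N\geq2$ or $N$ has finite injective dimension.
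\item Suppose $\grade N\geq2$. Then $\sigma_L$ is smooth if and only if $\grade N\geq3$ or $M\cong\omega$.
\item Suppose $A$ is Gorenstein and $N=A/I$ is Cohen-Macaulay of codimension two. Then $\sigma_M$ is smooth if and only if $\pdim N_\p<\infty$ for all minimal primes $\p$ of $I$.
\end{enumerate}
In \textup{(i)} and \textup{(ii)} the map is an isomorphism if it is smooth.
\end{thmB}

Thus $\sigma_{L'}$ is an isomorphism for every $N$ of grade at least two. For modules of finite length over an isolated singularity this is \cite[Corollary A]{IV}. Part (iii) goes one codimension beyond \cite[5.14]{I19}. We give no such criterion for arbitrary $N$. It would have to decide which modules are unobstructed, and the converse of Ile's criterion for $\sigma_{L'}$ is false in grade zero; see Example \ref{ex.sharp}.

We also determine when the versality hypothesis holds. Here $A$ need not be Cohen-Macaulay, and the singularities need not be isolated.

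\begin{thmC}
Let $A$ be a local algebraic $k$-algebra and $Y$ a finite $A$-module. Then $\Def_Y$ has a versal element if and only if $\dim_k\Def_Y(k[\varepsilon])<\infty$.
\end{thmC}

Finally, let $J\subset A$ be generated by a regular sequence and let $N$ be an MCM module over $B=A/J$. Ile's third main result \cite[6.6]{I19} compares the minimal versal base rings $R^N$ of the $B$-module $N$ and $R^M$ of the $A$-module $M$. It assumes that they exist, that a residue field extension is separable, and that $N$ lifts to $A/J^2$. We remove separability and prove a converse.

\begin{thmD}[cf.\ \ref{thm.linear}]
Suppose $\Ext^1_A(M,M)$ has finite length. Then $N$ lifts to $A/J^2$ if and only if, over every fixed deformation of $A$ and of the regular sequence, $R^N$ exists and is a quotient of $R^M$ by independent linear forms.
\end{thmD}

The main tool is the approximation theorem of M.~Artin \cite{Art} and D.~Popescu \cite{Pop}, as in \cite{I19}. There the finiteness hypothesis serves to produce liftings along the powers of an ideal. We use only Artin quotients, and impose the given data as a congruence. In Theorem C we approximate first over a complete base ring and then in the base. This idea comes from nested approximation and its application to isolated singularities; cf.\ \cite{KMPPR,Pop} and the proof of \cite[5.5]{I19}. The algebraisation step is that of B.~Conrad and A.~J.~de Jong \cite{CdJ}. For analytic germs compare H.~Hauser \cite{Hau}. The determinant argument for Theorem B\,(ii) follows \cite{Mac} and \cite[6.13]{K90}, and testing obstructions at generic points, as in (iii), is familiar from Hilbert schemes \cite[I.2]{K96}.

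Section \ref{sec.prel} fixes notation and collects lifting lemmas. Theorems A, B, C and D are proved in Sections \ref{sec.smooth}, \ref{sec.iff}, \ref{sec.versal} and \ref{sec.linear}, respectively.

\section{Preliminaries}\label{sec.prel}
\subsection{Deformation functors}
We use the setting of \cite[Section 2]{I19}. Let $\Lambda\to k$ be a finite map from an excellent ring to a field. Let $\He$ be the category of noetherian henselian local $\Lambda$-algebras with residue field $k$. A local algebra is \emph{algebraic} if it is the henselisation of a finite type algebra at a maximal ideal. Complete local rings are excellent, and so are algebraic algebras over excellent rings. Every ring in $\He$ is a filtered colimit of algebraic $\Lambda$-algebras in $\He$. Likewise, for $S\to S'$ in $\He$, the ring $S'$ is a filtered colimit of algebraic $S$-algebras in $\He$.

Let $A$ be a local algebraic $k$-algebra and $Y$ a finite $A$-module. A \emph{deformation} over $S\in\He$ consists of a flat algebraic $S$-algebra $\mc A$, an $S$-flat finite $\mc A$-module $\mc Y$, and an identification of the closed fibre with $(A,Y)$. In the \emph{fixed version} a flat algebraic $\Lambda$-algebra $A_\Lambda$ with $A_\Lambda\ot_\Lambda k=A$ is given, $\mc A$ is its henselian base change $A_S$, and isomorphisms are the identity on $A_S$. In either version $\Def_Y(S)$ is the set of isomorphism classes. Deformations of a short exact sequence of $A$-modules are defined in the same way, with all three terms flat.

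A map of functors $F\to G$ is smooth if $F(S')\to F(S)\times_{G(S)}G(S')$ is surjective for all surjections $S'\to S$ in $\He$. Taking $S=k$ shows that a smooth map of deformation functors is surjective. Put $h_R=\Hom_\He(R,-)$. For $R$ algebraic over $\Lambda$, an element of $F(R)$ is \emph{versal} (\emph{formally versal}) if the induced map $h_R\to F$ is smooth (formally smooth). The functor $\Def_Y$ commutes with filtered colimits in $\He$, see \cite[Section 5]{I19}, and so does $h_R$ for algebraic $R$.

Flat algebras and modules glue over fibre products of Artin rings \cite[3.4]{S68}. Hence on Artin rings the deformations above form deformation categories in the sense of \cite[Formal Deformation Theory]{SP}, as does $h_R$. The next standard lemma lets us keep track of isomorphisms.

\begin{lem}\label{lem.groupoid}
Let $\varphi\colon\mathsf F\to\mathsf G$ be a map of deformation categories which is formally smooth on isomorphism classes. Given a surjection $T'\to T$ of Artin rings, $a\in\mathsf F(T)$, $b'\in\mathsf G(T')$ and $\theta\colon\varphi(a)\cong b'_T$, there are a lifting $a'$ of $a$ and an isomorphism $\varphi(a')\cong b'$ lifting $\theta$.
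\end{lem}
\begin{proof}
By induction the kernel of $T'\to T$ has length one. Formal smoothness gives some lifting of $a$. The classes of liftings of $a$ and of $\varphi(a)$ are then torsors under the two tangent spaces, compatibly with $\varphi$ \cite[Tag 06JI]{SP}. The tangent map is surjective, so the map of torsors is surjective.
\end{proof}

\subsection{Flat modules}
\begin{lem}\label{lem.flat}
Let $S\to\mc A$ be a flat local map of noetherian local rings with closed fibre $A$, and let $I\subseteq\m_S$. All modules are finite over $\mc A$.
\begin{enumerate}
\item If $\mc Y$ is $S$-flat and $\mc X\to\mc Y$ is injective on the closed fibre, then it is injective with $S$-flat cokernel. If it is bijective on the closed fibre, it is bijective.
\item A complex $F_2\to F_1\to F_0$ of free modules with exact closed fibre is exact, and $\coker(F_1\to F_0)$ is $S$-flat.
\item If $\mc Y$ is $S$-flat, an $\mc A/I\mc A$-free resolution of $\mc Y/I\mc Y$ lifts to a free resolution of $\mc Y$, starting from any lifting of the augmentation. For a short exact sequence of $S$-flat modules, a horseshoe resolution lifts to a horseshoe resolution.
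\item Let $p\colon G\to\mc Y$ have $S$-flat cokernel, and let $w\colon F\to\mc Y$ be a map from a free module with $\im w\subseteq\im p$. Every factorisation of $w$ through $p$ modulo $I$ lifts to a factorisation of $w$ through $p$.
\item Let $\mc X,\mc Y$ be $S$-flat with closed fibres $X,Y$. If $\Ext^1_A(X,Y)=0$, then $\Ext^1_{\mc A}(\mc X,\mc Y)=0$ and every map $X\to Y$ lifts to $\mc X\to\mc Y$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (i) is \cite[22.5]{Mat} with Nakayama's lemma. For (ii), apply (i) to $\coker(F_2\to F_1)\to F_0$. In (iii), the kernel of a lifted augmentation is flat and lifts the old kernel, so we may repeat. For a short exact sequence, lift the middle augmentation so that its first summand maps into the submodule. The three kernels again form a short exact sequence. In (iv), flatness gives $\im p/I\im p\subseteq\mc Y/I\mc Y$, and $G$ maps onto $\im p\times_{\im p/I\im p}G/IG$. In (v), \cite{OB} gives $\Ext^1_{\mc A}(\mc X,\mc Y\ot_SW)=0$ for all finite $S$-modules $W$. Take $W=S$ and $W=\m_S$.
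\end{proof}

\begin{lem}\label{lem.seq}
For either sequence in \eqref{eq.AB}, $\Def_N$ is the functor of isomorphism classes of deformations of the sequence, and $\sigma_X$ forgets all terms except $X$.
\end{lem}
\begin{proof}
By \cite[Section 3]{I19} every deformation $\mc N$ extends to the sequence, and this defines $\sigma_X$. Let $0\to\mc L_i\to\mc M_i\to\mc N\to0$, $i=1,2$, be two extensions. As $\Ext^1_A(M,L)=0$, Lemma \ref{lem.flat}\,(v) gives a map $\mc M_1\to\mc M_2$ over $\mc N$. Its closed fibre differs from the identity by a map $M\to L$. Subtracting a lifting $\mc M_1\to\mc L_2$ of this map gives an isomorphism of deformations. The second sequence is treated dually, using $\Ext^1_A(M',L')=0$.
\end{proof}

\subsection{Approximation}
\begin{thm}[{\cite{Art,Pop}, \cite[Tag 07QY]{SP}}]\label{thm.AP}
Let $C$ be an excellent henselian local ring. A finite system of polynomial equations over $C$ and congruences modulo ideals of $C$ has a solution in $C$ if it has one in the completion $\hat C$.
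\end{thm}
Congruences are allowed because $y\equiv c$ modulo $(b_1,\dots,b_r)$ is the equation $y=c+\sum b_iy_i$ in new unknowns $y_i$. Formal solutions will come from the following lemma.

\begin{lem}\label{lem.tower}
Let $(S,\m)$ be in $\He$ and let $\Phi$ be a set-valued functor on the non-zero quotient rings of $S$. Suppose that for all $\m$-primary ideals $\fr a,\fr b$:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\Phi(S/(\fr a\cap\fr b))\to\Phi(S/\fr a)\times_{\Phi(S/(\fr a+\fr b))}\Phi(S/\fr b)$ is surjective;
\item $\Phi(S/\fr a)\to\Phi(S/\fr b)$ is surjective if $\fr a\subseteq\fr b$.
\end{enumerate}
Then for each $z\in\Phi(S/I)$ there is a compatible system $z_n\in\Phi(S/\m^n)$ such that $z_n$ and $z$ agree modulo $I+\m^n$.
\end{lem}
\begin{proof}
Let $z_1$ be the image of $z$. Given $z_n$, put $\fr a=\m^n$ and $\fr b=I+\m^{n+1}$. By (a), $z_n$ and the image of $z$ in $\Phi(S/\fr b)$ come from an element over $S/(\fr a\cap\fr b)$. By (b) this element lifts to $S/\m^{n+1}$.
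\end{proof}
For an $S$-flat module $\mc Y$ one has
\begin{equation}\label{eq.glue}
\mc Y/(\fr a\cap\fr b)\mc Y=\mc Y/\fr a\mc Y\times_{\mc Y/(\fr a+\fr b)\mc Y}\mc Y/\fr b\mc Y.
\end{equation}
So (a) holds for solutions of equations in a flat $S$-algebra, and for isomorphisms of deformations.

\section{Formal smoothness implies smoothness}\label{sec.smooth}
In this section and the next, $A$ is Cohen-Macaulay and the sequences \eqref{eq.AB} are fixed.

\begin{thm}\label{thm.smooth}
If $\sigma_X$ is formally smooth, then it is smooth. In particular it is smooth if $O_X=0$.
\end{thm}
\begin{proof}
The second statement follows from the first by \cite[5.5, 5.7--5.9]{I19}. Let $(S,\m)$ be in $\He$, and let $\xi\in\Def_N(S/I)$ and $\eta\in\Def_X(S)$ have the same image in $\Def_X(S/I)$. Write $S=\varinjlim S_\alpha$ with $S_\alpha$ algebraic. Then $S/I=\varinjlim S_\alpha/I_\alpha$, where $I_\alpha$ is the preimage of $I$, and the lifting problem descends to some $S_\alpha$. So we may assume that $S$ is excellent.

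Represent $\eta$ by $(\mc A,\mc X)$. By Lemma \ref{lem.seq} and transport of structure, $\xi$ is represented by a deformation
\[
0\to\mc Y_1\to\mc Y_2\to\mc Y_3\to0
\]
over $\mc A/I\mc A$ of the sequence containing $X$, with $\mc Y_j=\mc X/I\mc X$ for the appropriate $j$. Choose a horseshoe resolution. Its first two differentials have the form
\[
d_i=\begin{pmatrix}a_i&c_i\\0&b_i\end{pmatrix},\qquad i=1,2.
\]
Let $e$ denote $a_1$, $d_1$ or $b_1$ for $j=1,2,3$, respectively, so that $\mc Y_j=\coker e$. Fix a presentation matrix $p$ of $\mc X$ over $\mc A$. The identification of $\mc Y_j$ with $\mc X/I\mc X$ is given by matrices $u,w$ with $ue=pw$. We thus have a solution $z$ in $\mc A/I\mc A$ of the system
\begin{equation}\label{eq.system}
d_1d_2=0,\qquad ue=pw
\end{equation}
in the unknown matrices $a_i,b_i,c_i,u,w$. Let $\Phi(S/\fr a)$ be the set of solutions in $\mc A/\fr a\mc A$ which agree with $z$ modulo $\m$.

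An element of $\Phi(S/\fr a)$ gives a short exact sequence of three-term complexes. By Lemma \ref{lem.flat}\,(ii) their cokernels form a deformation of the sequence. By Lemma \ref{lem.flat}\,(i), $u$ is an isomorphism of deformations from its $j$-th term to $\mc X/\fr a\mc X$. It therefore suffices to lift $z$ to $\Phi(S)$.

We check condition (b) of Lemma \ref{lem.tower}. Let $\fr a\subseteq\fr b$ be $\m$-primary and take an element of $\Phi(S/\fr b)$. By formal smoothness and Lemma \ref{lem.groupoid}, the corresponding sequence lifts to $\mc A/\fr a\mc A$, together with the isomorphism of its $j$-th term to $\mc X/\fr a\mc X$. Lemma \ref{lem.flat}\,(iii) lifts $d_1,d_2$ accordingly, and Lemma \ref{lem.flat}\,(iv) lifts first $u$ and then $w$. This proves (b), and (a) holds by \eqref{eq.glue}.

Lemma \ref{lem.tower} now gives compatible solutions $z_n$ in $\mc A/\m^n\mc A$. They converge to a solution in the completion $\hat{\mc A}$ at the maximal ideal. This solution is congruent to $z$ modulo $\bigcap_n(I+\m^n)\hat{\mc A}=I\hat{\mc A}$. Since $\mc A$ is excellent and henselian, Theorem \ref{thm.AP} gives a solution of \eqref{eq.system} in $\mc A$ which is congruent to $z$ modulo $I\mc A$.
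\end{proof}

\section{Necessary and sufficient conditions for smoothness}\label{sec.iff}
We first treat $\sigma_{L'}$ and $\sigma_L$ by deforming a presentation generically, and then turn to $\sigma_M$.

A finite module $Y$ has finite injective dimension if and only if it has a finite resolution by modules $\omega^{n_i}$. Put $\rk Y=\sum(-1)^in_i$. If $Y_\p$ is MCM or zero, then $Y_\p\cong\omega_\p^{\rk Y}$; see \cite[3.3.28]{BH} and count lengths at a minimal prime.

\begin{prop}\label{prop.rank}
Let $(X,g)$ be $(L',1)$ or $(L,2)$. If $\Supp N$ has a minimal prime $\p$ of height $g$ and $\sigma_X$ is surjective, then $\rk X\leq g-1$.
\end{prop}
\begin{proof}
Choose an exact sequence $0\to K\xrightarrow{\rho}\omega^n\to X\to0$ with $K$ of finite injective dimension, and put $r=n-\rk X$. As $N_\p$ is non-zero of finite length, \eqref{eq.AB} gives $\depth X_\p=g-1$. Hence $K_\p$ is MCM and $K_\p\cong\omega_\p^r$ with $r\geq1$.

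Let $\rho_1,\dots,\rho_m$ generate $\Hom_A(K,\omega^n)$. Let $S=k[t_1,\dots,t_m]^{\mathrm h}$ and let $\mc A=A[t_1,\dots,t_m]^{\mathrm h}$ be the trivial deformation of $A$. In the fixed version this is $A_S$, since $\Lambda\to S$ factors through $k$. By Lemma \ref{lem.flat}\,(i) the cokernel $\mc X$ of
\[
\rho_t=\rho+\textstyle\sum t_i\rho_i\colon K\ot_A\mc A\longrightarrow(\omega\ot_A\mc A)^n
\]
is a deformation of $X$. As $\sigma_X$ is surjective, there is an exact sequence of $S$-flat $\mc A$-modules
\[
0\to\mc N\to\mc X\to\mc M'\to0\quad(g=1),\qquad
0\to\mc X\to\mc M\to\mc N\to0\quad(g=2),
\]
deforming the one in \eqref{eq.AB}. The sequence $t$ is regular on all its terms. So $\mc A$ is Cohen-Macaulay and $\mc M$ is MCM. If $\fr P\subset\mc A$ is the preimage of $\p$, then $\dim\mc A_{\fr P}=g+m$ and $\dim\mc N_{\fr P}=m$. Hence $\Supp\mc N$ has a minimal prime $\fr Q\subseteq\fr P$ of height $g$, and the sequence gives
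\begin{equation}\label{eq.depth}
\depth\mc X_{\fr Q}=g-1.
\end{equation}

Since $\End(\omega_\p)=A_\p$, the map $\rho_t$ is given over $A_\p[t]$ by an $n\times r$ matrix. Some $nr$ of the $\rho_i$ form a basis of the free $A_\p$-module $\Hom(K_\p,\omega_\p^n)$. The entries of the matrix and the remaining $t_i$ are therefore polynomial coordinates on $A_\p[t]$. The ideal of maximal minors of a generic $n\times r$ matrix has grade $n-r+1$ \cite[2.5]{BV}. None of these minors is a unit in $\mc A_{\fr Q}$, for otherwise $\mc X_{\fr Q}\cong(\omega\ot\mc A_{\fr Q})^{n-r}$, contrary to \eqref{eq.depth}. As $A_\p[t]\to\mc A_{\fr Q}$ is flat, we get $n-r+1\leq\dim\mc A_{\fr Q}=g$.
\end{proof}

\begin{thm}\label{thm.hull}
If $\grade N\geq1$, the following are equivalent:
\begin{enumerate}
\item $\sigma_{L'}$ is smooth.
\item $\sigma_{L'}$ is an isomorphism.
\item $\grade N\geq2$ or $N$ has finite injective dimension.
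\item $\Ext^1_A(N,M')=0$.
\end{enumerate}
\end{thm}
\begin{proof}
Since $M'$ is MCM, $\Ext^i_A(N,M')=0$ for $i<\grade N$. In particular $\Hom_A(N,M')=0$, so $\sigma_{L'}$ is injective by \cite[5.5, 5.8]{I19}. Hence (i) implies (ii). If (ii) holds and $\grade N=1$, then $\rk L'=0$ by Proposition \ref{prop.rank}. The MCM quotient $M'$ of $L'$ then vanishes at every minimal prime, so $M'=0$ and $N=L'$. This gives (iii). If $N$ has finite injective dimension, then $M'=0$ by minimality, so (iii) implies (iv). Finally, (iv) implies (i) by Theorem \ref{thm.smooth}.
\end{proof}

\begin{lem}\label{lem.det}
If $\grade N\geq2$ and $\rk L=1$, then $M\cong\omega$ and $\sigma_L$ is surjective.
\end{lem}
\begin{proof}
Let $(\mc A,\mc L)$ be a deformation of $L$ over $S$. The relative dualising module $\omega_{\mc A}$ is a deformation of $\omega$ with $\End(\omega_{\mc A})=\mc A$. We have $\Ext^1_A(\omega,Y)=0$ for all $Y$ of finite injective dimension. So Lemma \ref{lem.flat}\,(v) lifts a finite $\omega$-resolution of $L$, step by step, to a resolution $\omega_{\mc A}\ot F$ of $\mc L$, where $F$ is a finite free complex. The closed fibre of $F$ resolves $Q=\Hom_A(\omega,L)$. By Lemma \ref{lem.flat}\,(ii), $F$ resolves a deformation $\mc Q$ of $Q$, and $\mc L=\omega_{\mc A}\ot\mc Q$.

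Let $V\subseteq\Spec\mc A$ be the open set where $\mc Q$ is free of rank one. At a prime $\fr q$ of $A$ of height at most one, $L_{\fr q}=M_{\fr q}$, so $L_{\fr q}\cong\omega_{\fr q}$ and $Q_{\fr q}\cong A_{\fr q}$. By flatness such primes lie in $V$. Thus either $V=\Spec\mc A$, or the ideal of the complement contains two elements which form a regular sequence on $A$, hence on $\omega$ and on $\omega_{\mc A}$. In both cases $\Gamma(V,\omega_{\mc A})=\omega_{\mc A}$. The line bundle $\mc Q|_V\cong(\det F)|_V$ is trivial. We obtain a map $j\colon\mc L\to\omega_{\mc A}$ which is bijective over $V$.

For $S=k$ this shows that the MCM modules $M$ and $\omega$ are isomorphic off a closed set of codimension at least two. So they are isomorphic, and we identify them. For general $S$, both $j\ot k$ and the inclusion $L\to\omega$ are bijective off such a closed set. They therefore differ by a unit of $A$. After multiplying $j$ by a unit, it lifts the inclusion. By Lemma \ref{lem.flat}\,(i), $0\to\mc L\to\omega_{\mc A}\to\coker j\to0$ deforms the first sequence in \eqref{eq.AB}.
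\end{proof}

\begin{thm}\label{thm.kernel}
If $\grade N\geq2$, then $\sigma_L$ is smooth if and only if it is an isomorphism, if and only if $\grade N\geq3$ or $M\cong\omega$.
\end{thm}
\begin{proof}
As $\Ext^1_A(N,M)=0$, the map is injective by \cite[5.5, 5.8]{I19}. So smoothness, surjectivity and bijectivity are equivalent. If $\grade N\geq3$, then $O_L=0$ and Theorem \ref{thm.smooth} applies. Suppose $\grade N=2$. The modules $L$ and $M\neq0$ agree at the minimal primes of $A$. Hence $\rk L\geq1$, with equality if $M\cong\omega$. Now apply Proposition \ref{prop.rank} and Lemma \ref{lem.det}.
\end{proof}
For Gorenstein $A$, the condition $M\cong\omega$ says that $N$ is cyclic of finite projective dimension.

\begin{thm}\label{thm.codim2}
Suppose $A$ is Gorenstein and $N$ is Cohen-Macaulay of codimension two. If $\sigma_M$ is smooth, then $\pdim N_\p<\infty$ for all minimal primes $\p$ of $\Supp N$. If $N$ is cyclic, the converse holds.
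\end{thm}
\begin{proof}
Here $\pdim L=1$ and $\Ext^{i}_A(M,A)=0$ for $i>0$, so
\begin{equation}\label{eq.OM}
\Ext^1_A(L,N)\cong\Ext^1_A(L,A)\ot N\cong\Ext^2_A(N,A)\ot N.
\end{equation}

Suppose $\sigma_M$ is smooth. Then every deformation of $M$ over $A[\varepsilon]$ comes from one of $N$. By \cite[4.5]{I19} this means that $\Ext^1_A(N,N)$ maps onto $\Ext^1_A(M,N)\cong\Ext^1_A(M,M)$. By the long exact sequence and \eqref{eq.OM}, the natural map
\[
\mu\colon\Ext^2_A(N,A)\ot N\longrightarrow\Ext^2_A(N,N)
\]
is injective. Localise at $\p$, so that $\dim A=2$ and $N$ has finite length. Let $W$ be the Matlis dual of $N$, and let $Z$ be the second syzygy in a free resolution $F$ of $N$. Then $Z$ and $Z^*=\Hom_A(Z,A)$ are MCM, and
\[
0\to F_0^*\to F_1^*\to Z^*\xrightarrow{\;q\;}\Ext^2_A(N,A)\to0
\]
is exact. The Matlis dual of $\mu$ is a surjection from $\Tor^A_2(N,W)\subseteq Z\ot W$ to $\Hom_A(\Ext^2_A(N,A),W)$. It sends $\sum z_i\ot w_i$ to the map $q(\varphi)\mapsto\sum\varphi(z_i)w_i$. By local duality one of these maps is an isomorphism, so $q$ factors through a free module $G$. Lift $G\to\Ext^2_A(N,A)$ along $q$. The composite $Z^*\to G\to Z^*$ differs from the identity by a map to $\ker q$, which lifts to $F_1^*$ because $\Ext^1_A(Z^*,F_0^*)=0$. Thus $Z^*$ is a summand of $G\oplus F_1^*$. So $Z\cong Z^{**}$ is free and $\pdim N\leq2$.

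Conversely, let $N=A/I$ satisfy the condition. By Theorem \ref{thm.smooth} it suffices to consider a surjection $\tilde T\to T$ of Artin rings with kernel $k$. Let $0\to\mc L\to\mc M\to\mc N\to0$ be a deformation over $T$, and $(\tilde{\mc A},\tilde{\mc M})$ a lifting of $(\mc A,\mc M)$. The kernel of $\tilde{\mc M}\to\mc M$ is $M$. Dividing the preimage of $\mc L$ in $\tilde{\mc M}$ by $L\subseteq M$ gives an extension of $\mc A$-modules
\[
0\to N\to E\to\mc L\to0.
\]
Its splittings correspond to the flat quotients of $\tilde{\mc M}$ which lift $\mc N$. Its class $o\in\Ext^1_{\mc A}(\mc L,N)=\Ext^1_A(L,N)$ is the usual obstruction, and the construction commutes with localisation.

Let $\p$ be a minimal prime of $I$. Then $M_\p$ is MCM of finite projective dimension, so $M_\p$ and $\tilde{\mc M}_\p$ are free. By Lemma \ref{lem.flat}\,(iii) and the Hilbert-Burch theorem \cite[1.4.17]{BH}, $\mc N_\p$ is resolved by the complex formed from an $(r+1)\times r$ matrix and its maximal minors. Lifting this matrix gives a flat lifting of $\mc N_\p$ by Lemma \ref{lem.flat}\,(ii). The surjection from the free module $\mc M_\p$ lifts as well. Hence $o_\p=0$. By \eqref{eq.OM}, $\Ext^1_A(L,N)$ is the canonical module of $A/I$, whose associated primes are the minimal primes of $I$. So $o=0$.
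\end{proof}

\begin{ex}
Let $A=k[x,y,z,w]^{\mathrm h}/(xy-zw)$ and $N=A/(x,y,z)$. Then $\sigma_M$ is smooth by Theorem \ref{thm.codim2}, although $\Ext^1_A(L,N)\cong N$ and $M$ is not free.
\end{ex}

\begin{ex}
Smoothness can fail for the first time at arbitrarily high order. Take the fixed version with $\Lambda=k$, $A=k[x,y]^{\mathrm h}/(f)$ with $f$ of order $e\geq2$, and $N=k$. Then $L'=A^2/A\cdot(x,y)$, which has torsion submodule $k$ and no free summand. We find $\Ext^1_A(L',L')=k^2$ and $\Ext^2_A(L',L')=0$, while $\Def_N=h_A$. The injective map $\sigma_{L'}$ thus corresponds to a surjection $k[[a,b]]\to\hat A$. It is bijective on all $S$ with $\m_S^e=0$, but it is not smooth.
\end{ex}

\begin{ex}\label{ex.sharp}
Take the fixed version. If $N$ is MCM, then $L'\cong\omega^n$ and $\sigma_{L'}$ is smooth exactly when $N$ is unobstructed. The same holds for $\sigma_L$ if $N$ is Cohen-Macaulay of codimension one, and for $\sigma_M$ and any $N$ if $A$ is regular.

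Theorem \ref{thm.hull} fails in grade zero, in both versions. Let $\Lambda=k=\mathbb C$, let $A$ be the henselised third Veronese subring of $\mathbb C[x,y,z]$, and let $N$ be given by the forms of degree $1$ modulo $3$. Then $A$ is Gorenstein and rigid \cite{S71}. The module $N$ is MCM, not free, and invertible on the punctured spectrum $U$, so $\Ext^1_A(N,N)\subseteq H^1(U,\mc O_U)=0$. Since $L'$ is free, $\Def_N$ and $\Def_{L'}$ are trivial on Artin rings, and $\sigma_{L'}$ is smooth. But by Auslander-Reiten duality \cite[3.10]{Yos}, $\Ext^1_A(N,M')$ is dual to the stable endomorphism ring of $N$, which is non-zero.
\end{ex}

\section{Existence of versal elements}\label{sec.versal}
In this section $A$ is any local algebraic $k$-algebra and $Y$ any finite $A$-module. We first show that formal versality implies versality, and then construct a formally versal element over an algebraic base.

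\begin{lem}\label{lem.isom}
Let $(S,\m)\in\He$ be excellent. Two deformations $(\mc A_i,\mc Y_i)$ over $S$ are isomorphic if there is a compatible system of isomorphisms over the rings $S/\m^n$.
\end{lem}
\begin{proof}
Write $\mc A_1$ as the henselisation of a finite type $S$-algebra $C$ over which a presentation matrix $e$ of $\mc Y_1$ is defined. Let $p$ present $\mc Y_2$. In the limit the isomorphisms give an $S$-algebra map $\varphi\colon C\to\hat{\mc A}_2$ and matrices $u,w$ over $\hat{\mc A}_2$ with $u\varphi(e)=pw$. Modulo $\m$, the map $\varphi$ is the given map $C\to A$. By Lemma \ref{lem.flat}\,(iv) we may choose $u$ congruent to a fixed matrix over $A$ which represents the identity of $Y$.

These are finitely many equations and congruences in $u$, $w$ and the images of the generators of $C$. By Theorem \ref{thm.AP} they have a solution in $\mc A_2$. It defines maps $\mc A_1\to\mc A_2$ and $\mc Y_1\to\mc Y_2$ which are the identity on the closed fibre. The ring map is the henselisation of a finite type map. It is flat by the fibre criterion, and unramified with trivial residue field extension. So it is an isomorphism. The module map is bijective by Lemma \ref{lem.flat}\,(i). In the fixed version the same argument applies with $\varphi$ fixed.
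\end{proof}

\begin{prop}\label{prop.versal}
If $R$ is algebraic and $v\in\Def_Y(R)$ is formally versal, then $v$ is versal.
\end{prop}
\begin{proof}
Let $\xi$ be a deformation over $S$, and let $g\colon R\to S/I$ satisfy $g_*v\cong\xi_{S/I}$. As in Theorem \ref{thm.smooth} we may assume that $S$ is algebraic. Let $\Phi(S/\fr a)$ be the set of pairs consisting of a map $h\colon R\to S/\fr a$ and an isomorphism $h_*v\cong\xi_{S/\fr a}$. Lemma \ref{lem.tower} applies, by \eqref{eq.glue} and Lemma \ref{lem.groupoid}. It gives $\hat g\colon R\to\hat S$, congruent to $g$ modulo $I\hat S$, and compatible isomorphisms between $\hat g_*v$ and $\xi$ modulo all $\m_S^n$. By Lemma \ref{lem.isom}, $\hat g_*v\cong\xi_{\hat S}$.

The map $\hat g$, the congruence and the isomorphism descend to an algebraic $S$-algebra $T\in\He$ which maps to $\hat S$. Write $T$ as the henselisation of a finite type $S$-algebra $C$. By Theorem \ref{thm.AP} there is an $S$-algebra map $C\to S$ congruent to $C\to\hat S$ modulo $\m_S$. It extends to $T$. The composite $R\to T\to S$ lifts $g$ and induces $\xi$.
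\end{proof}

We use the following form of the approximation result in \cite{CdJ}. It is \cite[Tag 07XB]{SP}, applied to $\Spec C$.

\begin{prop}\label{prop.CdJ}
Let $R_0\in\He$ be complete and $C\to R_0$ a map from a finite type $\Lambda$-algebra. There are an algebraic $\Lambda$-algebra $R\in\He$ and a $\Lambda$-algebra map $C\to R$ such that $R/\m_R^2\cong R_0/\m_{R_0}^2$ as $C$-algebras and $\gr R\cong\gr R_0$ as graded $k$-algebras.
\end{prop}

Call a versal base ring $R$ of a functor $F$ \emph{minimal} if the kernel of the surjection $\Der_\Lambda(R,k)=h_R(k[\varepsilon])\to F(k[\varepsilon])$ lies in the subspace $\Der_\Lambda(k,k)$. If $k$ is separable over the image of $\Lambda$, this subspace is zero and we recover the definition in \cite{I19}.

\begin{thm}\label{thm.versal}
The functor $\Def_Y$ has a versal element if and only if its tangent space is finite dimensional. The base ring can then be chosen minimal.
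\end{thm}
\begin{proof}
The condition is necessary, since $\Der_\Lambda(R,k)$ is finite dimensional. Suppose it holds. By the theorem of Schlessinger and Rim \cite[Tag 06IX]{SP} there is a formally versal formal element $(\xi_n)$, with $\xi_n$ over $R_0/\m^n$, for a minimal complete base ring $(R_0,\m)$.

We describe deformations by matrices. Write $A$ as a quotient of the henselisation $P_k$ of a polynomial ring $k[x]$ at a maximal ideal. Let $P_S$ be the henselisation of $S[x]$ at the preimage of this ideal. Consider the system
\begin{equation}\label{eq.pair}
fr=0,\qquad d_1d_2=0,\qquad d_1h_i=f_i\cdot\mathrm{id}
\end{equation}
in a row $f=(f_i)$ and matrices $r,d_1,d_2,h_i$. Fix a solution in $P_k$ for which $(f,r)$ and $(d_1,d_2)$ begin $P_k$-free resolutions of $A$ and $Y$. Let $W(S)$ be the set of solutions in $P_S$ lifting it. In the fixed version put $P_S=A_S$ and omit $f,r,h_i$. The functor $W$ commutes with filtered colimits. By Lemma \ref{lem.flat}\,(ii), each $z\in W(S)$ defines a deformation $\xi(z)=(P_S/(f),\coker d_1)$.

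Let $T'\to T$ be a surjection of Artin rings and $z\in W(T)$. Every lifting $(\mc A',\mc Y')$ of $\xi(z)$ comes from a lifting of $z$. Indeed, lifting the images of the variables gives a surjection $P_{T'}\to\mc A'$, and Lemma \ref{lem.flat}\,(iii) and (iv) lift the matrices. Hence $(\xi_n)$ comes from compatible $z_n\in W(R_0/\m^n)$. Their limit solves \eqref{eq.pair} in the completion of the excellent henselian ring $P_{R_0}$. By Theorem \ref{thm.AP} there is a $z\in W(R_0)$ which lifts $z_2$.

The element $z$ descends to the henselisation of a finite type $\Lambda$-algebra $C$ mapping to $R_0$. Take $C\to R$ as in Proposition \ref{prop.CdJ} and let $v$ be the induced deformation over $R$. Modulo $\m_R^2$ it is $\xi_2$. By formal versality, $R_0\to R/\m_R^2$ lifts to a map $R_0\to\hat R$ which takes $(\xi_n)$ to the formal element defined by $v$. This map is surjective, as it is so modulo $\m_R^2$. The two rings have the same Hilbert function, so it is an isomorphism. Thus $v$ is formally versal and $R$ is minimal. By Proposition \ref{prop.versal}, $v$ is versal.
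\end{proof}

\begin{ex}
For $Y=0$ the theorem gives a versal deformation of every $A$ with $\dim_kT^1_A<\infty$. In the fixed version the condition is that $\Ext^1_A(Y,Y)$ has finite length. This holds for $Y=A/(x)\oplus k$ over $A=k[x,y,z]^{\mathrm h}/(xy)$, although $Y$ is not free along the $z$-axis.
\end{ex}

\section{Cohen-Macaulay modules modulo a regular sequence}\label{sec.linear}
Let $A$ be Cohen-Macaulay, let $J$ be generated by a regular sequence $f_1,\dots,f_n$, and put $B=A/J$. Let $N$ be an MCM $B$-module with minimal MCM approximation $M\to N$ over $A$. A \emph{lifting} of $N$ to $A/J^2$ is an $A/J^2$-module $\tilde N$ with $\tilde N/J\tilde N\cong N$ and $\Tor_1^{A/J^2}(\tilde N,B)=0$.

By a \emph{model} we mean a choice of $\Lambda\to k$, of $A_\Lambda$, and of liftings $\tilde f_i\in A_\Lambda$ of the $f_i$. Then $B_\Lambda=A_\Lambda/(\tilde f_1,\dots,\tilde f_n)$ is $\Lambda$-flat. Let $F$ be the deformation functor of $N$ over $B_\Lambda$, and $G$ that of $M$ over $A_\Lambda$. Restriction of scalars followed by $\sigma_M$ gives $\varphi\colon F\to G$.

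Elements of $\m_R$ are \emph{independent linear forms} if their differentials are linearly independent in $\Omega_{R/\Lambda}\ot_Rk$. In the separable case this space is $\m_R/(\m_R^2+\m_\Lambda R)$, as in \cite{I19}, where $\m_\Lambda=\ker(\Lambda\to k)$.

\begin{thm}\label{thm.linear}
If $\Ext^1_A(M,M)$ has finite length, the following are equivalent:
\begin{enumerate}
\item $N$ lifts to $A/J^2$.
\item For every model, $F$ and $G$ have versal elements over minimal base rings $R^N$ and $R^M$, and $R^N\cong R^M/(l_1,\dots,l_c)$ in $\He$ for independent linear forms $l_i$.
\end{enumerate}
In that case $c=\dim_k\Ext^1_A(M,M)-\dim_k\Ext^1_B(N,N)$.
\end{thm}
\begin{proof}
Assume (i). Then $M/JM\to N$ splits by \cite[6.10]{I19}, so
\[
\Ext^i_B(N,N)\longrightarrow\Ext^i_B(M/JM,N)\cong\Ext^i_A(M,N)\cong\Ext^i_A(M,M)
\]
is injective for $i=1,2$. The proof of \cite[6.6]{I19} deduces from this, without using separability:
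\begin{enumerate}[label=\textup{(\alph*)}]
\item The tangent map of $\varphi$ is injective.
\item Let $T'\to T$ be a surjection of Artin rings with kernel killed by $\m_{T'}$. Then $\xi\in F(T)$ lifts to $T'$ if $\varphi(\xi)$ does.
\end{enumerate}
By (a) and Theorem \ref{thm.versal} there are versal elements $v_N,v_M$ over minimal base rings. Choose $\psi\colon R^M\to R^N$ with $\psi_*v_M=\varphi(v_N)$.

Suppose $D\in\Der_\Lambda(R^N,k)$ and $D\psi=0$. By (a), $D$ maps to zero in $F(k[\varepsilon])$. By minimality $D$ factors through $k$, and then $D\psi=0$ forces $D=0$. So the local $k$-algebra $R^N/\m_{R^M}R^N$ has no non-zero $k$-derivation to $k$, and it equals $k$. Hence $\psi$ is surjective by \cite[6.3]{I19}. Put $K=\ker\psi$.

We claim that every non-zero linear form $\lambda\colon K/\m_{R^M}K\to k$ extends to a $\Lambda$-derivation of $R^M$. Let $K'$ be the kernel of $K\to k$ and put $R'=R^M/K'$. For large $j$, the surjection from $T'=R'/\m_{R'}^j$ to $T=R^N/\m_{R^N}^j$ has kernel $K/K'\cong k$. The element $v_M$ lifts $\varphi(v_N)_T$ to $T'$. By (b) and versality, $R^N\to T$ lifts to a map $s\colon R^N\to T'$. The projection $R^M\to T'$ minus $s\psi$ is a $\Lambda$-derivation to $K/K'$ which restricts to $\lambda$. This proves the claim. It follows that
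\[
0\to K/\m_{R^M}K\to\Omega_{R^M/\Lambda}\ot k\to\Omega_{R^N/\Lambda}\ot k\to0
\]
is exact, so minimal generators of $K$ are independent linear forms. By (a) and minimality, the surjections $\Der_\Lambda(R^N,k)\to F(k[\varepsilon])$ and $\Der_\Lambda(R^M,k)\to G(k[\varepsilon])$ have the same kernel in $\Der_\Lambda(k,k)$. This gives the formula for $c$.

Assume (ii), and take the model
\[
\Lambda=k[t_1,\dots,t_n]/(t_1,\dots,t_n)^2,\qquad A_\Lambda=A\ot_k\Lambda,\qquad\tilde f_i=f_i-t_i.
\]
Then $B_\Lambda=A/J^2$, and an element of $F(\Lambda)$ is a lifting of $N$ to $A/J^2$. The deformation $M\ot_k\Lambda$ gives a $\Lambda$-algebra map $s\colon R^M\to\Lambda$. As the $l_i$ are independent, there is a $\Lambda$-derivation $D\colon R^M\to\m_\Lambda$ with $D(l_i)=s(l_i)$ for all $i$. Since $\m_\Lambda^2=0$, the map $s-D$ is a $\Lambda$-algebra map, and it factors through $R^N$. The image of $v_N$ in $F(\Lambda)$ is the required lifting.
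\end{proof}

\end{document}
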